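\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Uniformization in Hilbert space]{Uniformization in Hilbert space and its failure in almost constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniformization theory of Bonk--Heinonen--Koskela, recently extended to non-proper spaces by Gao--Guo--He, assigns an abstract uniform space to a Gromov hyperbolic space. We determine when there is a model inside Hilbert space. A Gromov hyperbolic length space is roughly similar to a convex subset of an infinite-dimensional real hyperbolic space if and only if it embeds coarsely into a Hilbert space. For roughly starlike spaces with at least two boundary points, this is also equivalent to being roughly quasiisometric to a uniform domain in a Hilbert space.

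Our main result is that no pinching of the curvature guarantees such a model. For every $\varepsilon>0$ we construct a complete simply connected Hilbert manifold with sectional curvature in $[-1-\varepsilon,-1]$ that embeds coarsely into no Banach space of nontrivial type, and in particular into no uniformly convex space. Likewise, finite-dimensional Hadamard manifolds with this pinching do not embed into any such space with moduli independent of the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background}
We begin with the two classes of spaces that uniformization compares.

\begin{defn}[Gromov hyperbolic spaces]
Write $(x|y)_o=\frac12(d(x,o)+d(y,o)-d(x,y))$. A length space $X$ is \emph{$\delta$-Gromov hyperbolic} if
\[
(x|z)_o\ge (x|y)_o\wedge(y|z)_o-\delta\qquad\text{for all }x,y,z,o\in X.
\]
It is \emph{roughly starlike} if there are $o\in X$ and $H\geq0$ with the following property: for every $x\in X$ there is a sequence $(b_i)$ with $(b_i|b_j)_o\to\infty$ and $(o|b_i)_x\le H$ for all $i$.
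\end{defn}

Spaces that are roughly starlike in the sense of \cite{BHK} or \cite{GGH} have this property.

\begin{defn}[Uniform spaces]
Let $\Omega$ be a noncomplete metric space, and let $d_\Omega$ be the distance to its metric boundary. We call $\Omega$ \emph{$A$-uniform} if any $x,y\in\Omega$ are joined by a curve $\gamma$ of length at most $A\,d(x,y)$ such that
\[
\ell(\gamma[x,z])\wedge\ell(\gamma[z,y])\le A\,d_\Omega(z)\qquad\text{for }z\in\gamma .
\]
The \emph{quasihyperbolic metric} $k$ of $\Omega$ is the length metric with element $ds/d_\Omega$.
\end{defn}

Bonk, Heinonen and Koskela \cite{BHK} showed that these two classes correspond to each other in the locally compact setting. They asked \cite[p.~5]{BHK} what remains of the relationship in infinite dimensions. V\"ais\"al\"a \cite{Va1,Va2} developed the theory of non-proper hyperbolic spaces and of hyperbolic domains in Banach spaces. Building on his work, Gao, Guo and He removed the compactness assumption.

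\begin{Thm}[{\cite[Theorem 1.6 and Proposition 6.7]{GGH}}]\label{thm:GGH}
Let $X$ be a complete, unbounded, roughly starlike Gromov hyperbolic space, and let $a>0$ be small. Multiplying the length element of $X$ by $e^{-a\,d(o,x)}$ gives a bounded uniform space, whose quasihyperbolic metric is bi-Lipschitz to the metric of $X$.
\end{Thm}

The uniform space in Theorem~\ref{thm:GGH} is an abstract one. Infinite-dimensional quasiconformal analysis takes place in domains of Hilbert and Banach spaces, so one wants to know when a model can be found there. In finite dimensions the basic result is the following.

\begin{Thm}[{\cite[Theorem 1.1]{BS}}]\label{thm:BS}
A Gromov hyperbolic geodesic space with bounded growth at some scale is roughly similar to a convex subset of a finite-dimensional real hyperbolic space.
\end{Thm}

Here a \emph{rough similarity} is a map $\Phi$ with $|d(\Phi x,\Phi y)-\alpha\, d(x,y)|\le C$ for some $\alpha,C>0$, whose image is at bounded distance from every point of the target. A \emph{rough quasiisometry} is defined in the same way, with a multiplicative error allowed as well. We shall also need a much weaker notion.

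\begin{defn}[Coarse embeddings]
A map $f\colon X\to Y$ is a \emph{coarse embedding} if there are nondecreasing functions $\omega_\pm\colon[0,\infty)\to[0,\infty)$, its \emph{moduli}, such that $\omega_-(t)\to\infty$ as $t\to\infty$ and
\[
\omega_-(d(x,y))\le d(f(x),f(y))\le\omega_+(d(x,y))\qquad\text{for all }x,y\in X.
\]
\end{defn}

Coarse embeddings go back to Gromov \cite{Gr93}. Those into Hilbert spaces and uniformly convex spaces are of independent interest, because of their consequences for the Novikov conjecture \cite{Yu,KY}.

Theorem~\ref{thm:BS} applies to every finite-dimensional Hadamard manifold of pinched negative curvature, but the constants it gives depend on the dimension. Such manifolds are the most regular test case for an infinite-dimensional theory. This leads to the following problem.
\smallskip

\textbf{Problem.} Which Gromov hyperbolic spaces can be uniformized in Hilbert space? Does pinched negative curvature suffice, independently of the dimension?
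\smallskip

The familiar obstructions to coarse embedding are absent for such manifolds. Expander graphs do not embed coarsely into Hadamard manifolds, by an argument of Wang \cite{Wa}; see also \cite{IN,NS} and the discussion in \cite[Section~1]{EMN}. The CAT(0) spaces of Kondo \cite{Ko}, which do contain expanders, are singular. The obstruction by metric cotype is absent as well, since Eskenazis, Mendel and Naor \cite{EMN} proved that all CAT(0) spaces have sharp metric cotype~$2$.

\subsection{Main results}
Our main theorem answers the second question negatively. The failure occurs for arbitrarily tight pinching and for a very large class of targets. Recall that a Banach space has \emph{nontrivial type} if it has Rademacher type $p$ for some $p>1$. Every uniformly convex space has nontrivial type.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is a complete simply connected smooth Riemannian manifold $M$, modelled on $\ell^2$, with sectional curvature
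\[
-1-\varepsilon\le K\le-1,
\]
that admits no coarse embedding into any Banach space of nontrivial type.

More precisely, $M$ contains an increasing sequence $(M_k)$ of finite-dimensional, totally geodesic, isometrically embedded Hadamard manifolds with dense union. If $E$ has nontrivial type, then there are no coarse embeddings $M_k\to E$ with moduli independent of $k$.
\end{thm}

We do not know an earlier example of nonpositively curved manifolds with this behavior, even for $E=\ell^2$ and without pinching. Theorem~\ref{thm:main} shows in particular that the Hilbert--Hadamard spaces of Gong, Wu and Yu \cite{GWY} need not embed coarsely into any uniformly convex space. Nontrivial type cannot be weakened to finite cotype, in view of the recent preprint \cite{FC}.

The next theorem answers the first question. It is the form that Theorem~\ref{thm:BS} takes without a growth condition. For a Hilbert space $\cH$, let $\Hy(\cH)=\cH\times(0,\infty)$ be the half-space with its hyperbolic metric.

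\begin{thm}\label{thm:char}
For a Gromov hyperbolic length space $X$, the following are equivalent.
\begin{enumerate}
\item\label{c1} $X$ embeds coarsely into a Hilbert space.
\item\label{c2} $X$ is roughly similar to a closed convex subset of some $\Hy(\cH)$.
\item\label{c3} $X$ embeds coarsely into $(\Omega,k)$, for some uniform space $\Omega$ that embeds quasisymmetrically into a Hilbert space.
\end{enumerate}
If $X$ is roughly starlike and has at least two boundary points, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item\label{c4} $X$ is roughly quasiisometric to $(\Omega,k)$, for some uniform domain $\Omega$ in a Hilbert space.
\end{enumerate}
\end{thm}

Together, the two theorems show that the uniformization of Theorem~\ref{thm:GGH} cannot in general be carried out inside Hilbert space.

\begin{cor}\label{cor:unif}
The manifold $M$ of Theorem~\ref{thm:main} is a complete roughly starlike $\mathrm{CAT}(-1)$ space. No uniform space $\Omega$ with $(\Omega,k)$ roughly quasiisometric to $M$ embeds quasisymmetrically into a Hilbert space. In particular, the uniformizations of $M$ given by Theorem~\ref{thm:GGH} do not embed in this way, and $M$ is not roughly quasiisometric to a uniform domain in a Hilbert space or in $L^p$, $1\le p\le2$.
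\end{cor}

Theorem~\ref{thm:main} excludes coarse embeddings into all uniformly convex spaces, but the statement about uniform \emph{domains} is narrower. We do not decide whether $M$ is roughly quasiisometric to a uniform domain in some uniformly convex space.

\subsection{Short comments on our approach}
The manifold $M$ is a multiply warped product, in the sense of Bishop and O'Neill \cite{BON}, with base $\Hy(\ell^2)$ and infinitely many lines as fibers. If all warping functions were equal to the reciprocal of the height, it would again be a hyperbolic space. We multiply each of them by a slowly varying factor. The curvature operator is block diagonal, so the number of fibers plays no role in the pinching.

A horosphere of the base contains discrete cubes of every dimension. In each cube we choose exponentially many points that are far apart, and we introduce one fiber for \emph{every subset} of these points. A step in this fiber is long over the points of the subset and short over the others. A coarse Lipschitz map into a space of nontrivial type is close to a polynomial of bounded degree on the cube. Such a polynomial has too few coefficients to tell the points of a typical subset from the remaining ones. Hence some long step is mapped to a vector of bounded length.

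Several ideas in this argument have predecessors. Nowak \cite{No} showed that cubes of growing dimension fail property~A. Arzhantseva and Tessera \cite{AT1,AT2} introduced relative expansion, and showed that extensions of coarsely embeddable groups need not embed. Our inequality is a relative one in their sense. Obstructions that apply to all spaces of nontrivial type were found by Lafforgue \cite{La}. Mendel and Naor \cite{MN} used Pisier's holomorphic semigroup theorem for a related purpose.

The proof of Theorem~\ref{thm:char} follows the plan of Bonk and Schramm \cite{BS}, with Assouad's sum over scales \cite{As}. The doubling condition is replaced by Schoenberg's Gaussian kernel and Minty's extension theorem. Petyt \cite{Pe} proved an analogous statement for finite asymptotic dimension, with cube complexes as models.

\medskip
\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects metric estimates and facts on vector-valued Walsh series. Section~\ref{sec:ineq} contains the key inequality, and Section~\ref{sec:warp} the geometry of warped products. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Theorem~\ref{thm:char} and Corollary~\ref{cor:unif} are proved in Section~\ref{sec:char}.

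\medskip
\textbf{Notation.} We write $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $a_+=a\vee0$. The symbol $\avg$ denotes the uniform average over a finite set. The cube $Q_n=\{-1,1\}^n$ is a group under coordinatewise multiplication. It carries the uniform probability measure and the Hamming distance $h$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Metric estimates}
In an $A$-uniform space one has
\begin{equation}\label{eq:jk}
j\le k\le4A^2j,\qquad\text{where }\ j(x,y)=\log\Big(1+\frac{d(x,y)}{d_\Omega(x)\wedge d_\Omega(y)}\Big);
\end{equation}
see \cite[Lemma 2.13]{BHK} and \cite[Section 2.1]{GGH}. The half-space $\cH\times(0,\infty)$ is uniform with an absolute constant, and its quasihyperbolic metric is the hyperbolic one. From the formula $\cosh d=(|v-w|^2+s^2+t^2)/(2st)$ we get
\begin{equation}\label{eq:hypdist}
d\big((v,s),(w,t)\big)=2\log\frac{|v-w|+s\vee t}{\sqrt{st}}+O(1),
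\end{equation}
with an absolute error, and
\begin{equation}\label{eq:horo}
d\big((v,1),(w,1)\big)=2\operatorname{arsinh}\big(|v-w|/2\big).
\end{equation}

\subsection{Walsh series in spaces of nontrivial type}
Let $E$ be a Banach space of nontrivial type. Its complexification also has nontrivial type, so we may assume that $E$ is complex. The space $L^2([0,1];E)$ has nontrivial type as well. Throughout this subsection $W$ is a closed subspace of it, for example $L^2(Z;E)$ with $Z$ a finite probability space. All constants will depend on $E$ and not on $W$.

Every $g\colon Q_n\to W$ has a Walsh expansion
\[
g=\sum_{S\subset\{1,\dots,n\}}\widehat g(S)\chi_S,\qquad \chi_S(x)=\prod_{i\in S}x_i .
\]
Let $\Pi_r$ be the projection onto the terms with $|S|=r$. For $w\in\mathbb C$ put $K_w=\sum_rw^r\Pi_r$. If $0<\gamma<1$, then $K_{1-\gamma}g(x)$ is the expectation of $g(x')$, where $x'$ arises from $x$ by changing each sign independently with probability $\gamma/2$.

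\begin{Thm}[Pisier \cite{Pi}]\label{thm:Pisier}
There are $\theta\in(0,\pi/2)$ and $C_0$, depending only on $E$, such that for all $n$ the operators $\Pi_1$ and $K_{e^{-\zeta}}$, $|\arg\zeta|<\theta$, have norm at most $C_0$ on $L^2(Q_n;W)$.
\end{Thm}

A space of nontrivial type has finite cotype \cite{MP}. Combined with the boundedness of $\Pi_1$, this gives $q\in[2,\infty)$ and $C_1$, depending only on $E$, such that
\[
\Big(\sum_i\|\widehat g(\{i\})\|^q\Big)^{1/q}\le C_1\|g\|_{L^2(Q_n;W)} .
\]
By H\"older's inequality,
\begin{equation}\label{eq:rad}
\avg_{1\le i\le n}\|\widehat g(\{i\})\|\le C_1n^{-1/q}\max_{Q_n}\|g\|
\end{equation}
for all $n$ and all $g\colon Q_n\to W$.

We also need to approximate the noise operator by operators of bounded degree.

\begin{lem}\label{lem:degree}
Let $0<s<1$ and $\eta>0$. There are an integer $\nu$ and numbers $a_0,\dots,a_\nu\in\mathbb C$, depending only on $E$, $s$ and $\eta$, such that for all $n$
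\[
\Big\|K_s-\sum_{r=0}^\nu a_r\Pi_r\Big\|_{L^2(Q_n;W)\to L^2(Q_n;W)}\le\eta .
\]
\end{lem}

\begin{proof}
The set $\mathcal D=\{e^{-\zeta}:|\arg\zeta|<\theta\}\cup\{0\}$ contains the disk $|w|<e^{-\pi\cot\theta}$. Hence it is an open neighborhood of $[0,s]$. Let $\Gamma\subset\mathcal D$ be the boundary of a thin convex neighborhood of $[0,s]$. By Theorem~\ref{thm:Pisier}, $\|K_w\|\le C_0$ for $w\in\Gamma$. Since $K_w$ is a polynomial in $w$,
\[
K_s=\frac1{2\pi i}\oint_\Gamma\frac{K_w}{w-s}\,dw,\qquad
\Pi_r=\frac1{2\pi i}\oint_\Gamma\frac{K_w}{w^{r+1}}\,dw .
\]
The set $\{1/w: w\text{ lies on or outside }\Gamma\}\cup\{0\}$ is compact, has connected complement, and omits $1/s$. By Runge's theorem, the function $\xi\mapsto1/(1-s\xi)$ is a uniform limit of polynomials on this set. Therefore $1/(w-s)$ is a uniform limit on $\Gamma$ of sums $\sum_{r\le\nu}a_rw^{-r-1}$. Inserting a sufficiently good approximation in the first integral proves the lemma.
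\end{proof}

\section{An inequality for commuting flips}\label{sec:ineq}

For each $n\ge8$ fix a maximal set $\{y_0,y_1,\dots,y_N\}\subset Q_n$ such that
\begin{equation}\label{eq:code}
h(y_i,y_j)\ge n/4\qquad\text{for }i\ne j .
\end{equation}
By Hoeffding's inequality, a Hamming ball of radius $n/4$ has measure at most $e^{-n/8}$. By maximality,
\begin{equation}\label{eq:N}
N=N(n)\ge e^{n/8}-1 .
\end{equation}
Define
\[
\cU_n=\{(\sigma,A):\sigma\in Q_n,\ A\subset\{1,\dots,N\}\},\qquad Z_n=\{0,1\}^{\cU_n}.
\]
Note that the index $0$ belongs to none of the sets $A$. Give $Z_n$ the uniform measure and put $W=L^2(Z_n;E)$. For $(\sigma,A)\in\cU_n$, let $\tau_{\sigma,A}$ be the operator on $W$ induced by flipping the coordinate $(\sigma,A)$. These operators are commuting isometric involutions.

The following proposition is the analytic core of the paper. The constant in its conclusion does not depend on $\gamma$, $D$ or $m$.

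\begin{prop}\label{prop:key}
Let $E$ have nontrivial type, and let $q$ and $C_1$ be as in \eqref{eq:rad}. Let $0<\gamma<1$ and $D\ge1$, and let $m\ge D^q$ be an integer. The following holds for all $n\ge n_0(E,\gamma,D,m)$. Suppose that $F\colon Q_n\to W$ has these two properties.
\begin{enumerate}
\item\label{h1} $\|F(x)-F(x')\|\le D$ for all $x,x'$, and $\|F(x)-F(x')\|\le1$ whenever $h(x,x')\le\gamma n$.
\item\label{h2} If $\sigma\in Q_n$, $0\le j\le N$, $1\le l\le m$, and none of $A_1,\dots,A_l$ contains $j$, then
\[
\|\tau_{\sigma,A_1}\cdots\tau_{\sigma,A_l}F(\sigma y_j)-F(\sigma y_j)\|\le1 .
\]
\end{enumerate}
Then there are $(\sigma,A)\in\cU_n$ and $j\in A$ such that
\[
\|\tau_{\sigma,A}F(\sigma y_j)-F(\sigma y_j)\|\le2C_1+19 .
\]
\end{prop}

\begin{proof}
We divide the proof into three steps.
\smallskip

\textbf{Step 1.} Approximate $F$ by a polynomial of bounded degree.
\smallskip

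Suppose that each sign is changed independently with probability $\gamma/2$. By Chebyshev's inequality, more than $\gamma n$ signs change with probability at most $2/(\gamma n)$. So for large $n$, property \eqref{h1} gives
\[
\|F(x)-K_{1-\gamma}F(x)\|\le1+\frac{2D}{\gamma n}\le2\qquad\text{for all }x .
\]
Let $\bar F$ be the mean of $F$, so that $\|F(x)-\bar F\|\le D$ for all $x$. Apply Lemma~\ref{lem:degree} with $s=1-\gamma$ and $\eta=1/D$ to the function $F-\bar F$. It follows that the remainder
\[
e(x)=F(x)-\bar F-\sum_{1\le|S|\le\nu}a_{|S|}\widehat F(S)\chi_S(x)
\]
satisfies $\|e\|_{L^2(Q_n;W)}\le3$. Here $\nu$ and the numbers $a_r$ do not depend on $n$.

If $\sigma$ is uniformly distributed in $Q_n$, then so is each $\sigma y_j$. Hence we can fix $\sigma$ such that the points $x_j=\sigma y_j$ satisfy
\begin{equation}\label{eq:rem}
\avg_{1\le j\le N}\|e(x_j)\|\le3 .
\end{equation}
From now on write $\tau_A=\tau_{\sigma,A}$, and put $H_j=F(x_j)-F(x_0)$ for $1\le j\le N$. Then $\|H_j\|\le D$ and
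\begin{equation}\label{eq:expand}
H_j=e(x_j)+\sum_{|S|\le\nu}\chi_S(x_j)\,v_S,
\end{equation}
where $v_\emptyset=\bar F-F(x_0)$ and $v_S=a_{|S|}\widehat F(S)$ for $S\neq\emptyset$. The vectors $v_S$ do not depend on $j$. There are at most $(n+1)^\nu$ of them, and $\|v_S\|\le aD$ with $a=1\vee\max_r|a_r|$.
\smallskip

\textbf{Step 2.} Compare the sets that contain $j$ with those that do not.
\smallskip

Define the commuting contractions
\[
P_A=\frac{I+\tau_A}2,\qquad T_j=\avg_{A\ni j}P_A,\qquad T_j'=\avg_{A\not\ni j}P_A .
\]
Identify a set $A$ with the point of $Q_N$ whose $j$-th coordinate is $1$ exactly when $j\in A$. For $v\in W$, the function $g(A)=P_Av$ has $\widehat g(\{j\})=\frac12(T_j-T_j')v$. Hence \eqref{eq:rad} gives
\[
\avg_{1\le j\le N}\|(T_j-T_j')v\|\le2C_1N^{-1/q}\|v\| .
\]
Put $l=m-1$. Since $T_j$ and $T_j'$ are commuting contractions,
\[
\|(T_j^l-T_j'^{\,l})v\|\le m\|(T_j-T_j')v\|\qquad\text{and}\qquad\|T_j^l-T_j'^{\,l}\|\le2 .
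\]
We apply the first bound to each $v_S$ in \eqref{eq:expand} and the second to $e(x_j)$. With \eqref{eq:rem} this yields
\[
\avg_{1\le j\le N}\|(T_j^l-T_j'^{\,l})H_j\|\le6+2C_1\,m\,aD\,(n+1)^\nu N^{-1/q}.
\]
By \eqref{eq:N}, the right-hand side is at most $7$ for large $n$.

The operator $T_j'^{\,l}$ is an average of products of at most $l$ operators $\tau_A$ with $j\notin A$. None of these sets contains $0$. Property \eqref{h2}, used at $x_j$ and at $x_0$, therefore gives $\|H_j-T_j'^{\,l}H_j\|\le2$. Consequently we can fix $j\in\{1,\dots,N\}$ such that
\begin{equation}\label{eq:close}
\|H_j-T_j^lH_j\|\le9 .
\end{equation}

\textbf{Step 3.} Pass from the average to a single flip.
\smallskip

Let $A_1,\dots,A_m$ contain $j$, and define $g\colon Q_m\to W$ by
\[
g(\xi)=\Big(\prod_{i:\,\xi_i=-1}\tau_{A_i}\Big)H_j .
\]
Then $\|g(\xi)\|\le D$ for all $\xi$, and
\[
\widehat g(\{i\})=\frac{I-\tau_{A_i}}2\Big(\prod_{i'\ne i}P_{A_{i'}}\Big)H_j .
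\]
By \eqref{eq:rad},
\[
\avg_{1\le i\le m}\|\widehat g(\{i\})\|\le C_1m^{-1/q}D\le C_1 .
\]
Now average this inequality over independent uniform choices of $A_1,\dots,A_m$ among the sets containing $j$. In the $i$-th term, move the averages over $A_{i'}$, $i'\ne i$, inside the norm. We obtain
\[
\avg_{A\ni j}\|(I-\tau_A)T_j^lH_j\|\le2C_1 .
\]
Choose $A\ni j$ for which this norm is at most $2C_1$. By \eqref{eq:close},
\[
\|(I-\tau_A)H_j\|\le2C_1+18 .
\]
Finally, $\|(I-\tau_A)F(x_0)\|\le1$ by \eqref{h2}. Since $F(x_j)=H_j+F(x_0)$, the proof is complete.
\end{proof}

\section{Warped products of almost constant curvature}\label{sec:warp}

Let $\B$ be $\R\times\ell^2$ or $\R\times\R^k$, with coordinates $(t,x)$ and the metric
\[
g_\B=dt^2+e^{-2t}|dx|^2 .
\]
This is real hyperbolic space, the height in the half-space model being $e^t$. Put $o=(0,0)$.

Let $\cU$ be a finite or countable set and let $0<\kappa\le1/8$. We call a family $(\varphi_u)_{u\in\cU}$ of smooth functions on $\B$ \emph{$\kappa$-admissible} if
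\[
\varphi_u(o)=0,\qquad|\nabla\varphi_u|\le\kappa,\qquad\|\Hess\varphi_u\|\le\kappa,
\]
and if the covariant derivatives of each higher order are bounded uniformly in $u$. The norms here are operator norms. On $\B\times\ell^2(\cU)$ consider the metric
\begin{equation}\label{eq:metric}
g=g_\B+\sum_{u\in\cU}f_u^2\,dz_u^2,\qquad f_u=e^{-t+\varphi_u}.
\end{equation}
The map $p\mapsto(\varphi_u(p))_u$ is smooth from $\B$ to $\ell^\infty(\cU)$, so $g$ is a smooth Riemannian metric. Translations of $z$ and sign changes of its coordinates are isometries.

\begin{lem}\label{lem:dist}
The metric $g$ is complete. For $p,p'\in\B$, $z,z'\in\ell^2(\cU)$ and $u\in\cU$, we have
\begin{align}
d((p,z),(p',z))&\le d_\B(p,p'),\label{eq:d1}\\
d((p,z),(p,z'))&\le\Big(\sum_{v\in\cU}f_v(p)^2(z_v-z_v')^2\Big)^{1/2},\label{eq:d2}\\
d((p,z),(p,z'))&\ge\tfrac13\log\big(f_u(p)\,|z_u-z_u'|\big).\label{eq:d3}
\end{align}
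\end{lem}

\begin{proof}
The projection to $\B$ is $1$-Lipschitz, and $|\nabla\log f_u|\le2$.Over a bounded subset of $\B$, the functions $f_u$ are therefore bounded above and below, uniformly in $u$. On the preimage of such a set, $g$ is comparable to the flat metric of the underlying Hilbert space. This gives completeness.

For \eqref{eq:d1} use a curve with constant $z$, and for \eqref{eq:d2} use a segment with constant $p$.

For \eqref{eq:d3}, consider a curve of length $r$ from $(p,z)$ to $(p,z')$. Along it $f_u\ge e^{-2r}f_u(p)$. Hence $f_u(p)|z_u-z'_u|\le re^{2r}\le e^{3r}$.
\end{proof}

\begin{lem}\label{lem:curv}
Suppose that $\B$ is finite-dimensional and $\cU$ is finite. Then the sectional curvature of $g$ satisfies $|K+1|\le4\kappa$.
\end{lem}

\begin{proof}
Let $e_u=f_u^{-1}\partial_{z_u}$. For each $u$ and each point there is an isometry that fixes the point, reverses $e_u$, and fixes the orthogonal complement of $e_u$. So a component of the curvature tensor vanishes if some $e_u$ occurs in it an odd number of times. The curvature operator is therefore block diagonal with respect to the orthogonal decomposition
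\[
\Lambda^2T\B\ \oplus\ \bigoplus_u(T\B\wedge e_u)\ \oplus\bigoplus_{\{u,v\},\,u\ne v}\R\,(e_u\wedge e_v).
\]
By the warped product formulas \cite[Section 7]{BON}, the quadratic form that computes sectional curvature is minus the squared norm on the first block. On the other blocks it is given by
\[
X\wedge e_u\mapsto-\frac{\Hess f_u(X,X)}{f_u},\qquad
e_u\wedge e_v\mapsto-\langle\nabla\log f_u,\nabla\log f_v\rangle .
\]
On $\B$ we have $|\nabla t|=1$ and $\Hess(-t)=g_\B-dt\otimes dt$. Hence
\[
\frac{\Hess f_u}{f_u}=g_\B+\Hess\varphi_u-dt\otimes d\varphi_u-d\varphi_u\otimes dt+d\varphi_u\otimes d\varphi_u .
\]
This differs from $g_\B$ by at most $3\kappa+\kappa^2$ in norm. Similarly,
\[
|\langle\nabla\log f_u,\nabla\log f_v\rangle-1|\le2\kappa+\kappa^2 .
\]
Thus the quadratic form lies within $4\kappa$ of $-1$ on the unit vectors of each block, and so on every unit bivector.
\end{proof}

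\section{Pinched manifolds without coarse embeddings}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}.

\subsection{Construction of the manifold}
Given $\varepsilon>0$, choose $\kappa\in(0,1/8]$ with
\[
\frac{1+4\kappa}{1-4\kappa}\le1+\varepsilon .
\]
Take $\B=\R\times\ell^2$, and regard $\R^n$ as the span of the first $n$ coordinates of $\ell^2$. For integers $R\ge4$ and $n\ge8$, place the cube $Q_n$ in the horosphere $t=0$ by
\[
p_{R,n}(x)=\big(0,\ e^Rx/\sqrt n\big)\in\B .
\]
By \eqref{eq:horo},
\[
d_\B(p_{R,n}(x),p_{R,n}(x'))=2\operatorname{arsinh}\Big(e^R\sqrt{h(x,x')/n}\Big).
\]
Therefore
\begin{equation}\label{eq:cube}
d_\B(p_{R,n}(x),p_{R,n}(x'))\ \begin{cases}
\le1&\text{if }h(x,x')\le\frac14e^{-2R}n,\\
\ge2R&\text{if }h(x,x')\ge n/4,\\
\le2R+3&\text{for all }x,x'.
\end{cases}
\end{equation}
In the same way, $d_\B(o,p_{R,n}(x))\ge2R$ for all $x$.

Fix a smooth function $\beta\colon[0,\infty)\to[0,1]$ with $\beta=1$ on $[0,\frac14]$ and $\beta=0$ on $[\frac12,\infty)$. For $u=(R,n,\sigma,A)$ with $(\sigma,A)\in\cU_n$, define
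\[
\varphi_u(p)=\sqrt R\,\sum_{j\in A}\beta\Big(\frac{d_\B(p,p_{R,n}(\sigma y_j))}R\Big).
\]
By \eqref{eq:code} and \eqref{eq:cube}, the summands have disjoint supports. Moreover $\varphi_u(o)=0$, and for $0\le j\le N$,
\begin{equation}\label{eq:values}
f_u(p_{R,n}(\sigma y_j))=\begin{cases}e^{\sqrt R}&\text{if }j\in A,\\1&\text{if }j\notin A.\end{cases}
\end{equation}

The distance $r$ from a point of $\B$ satisfies
\[
|\nabla r|=1,\qquad\Hess r=\coth r\,(g_\B-dr\otimes dr).
\]
By induction, its covariant derivatives of any order $i\ge1$ are bounded on $\{r\ge1\}$ by a constant depending only on $i$. The function $\beta(r/R)$ is constant on $\{r\le1\}$. It follows that
\[
\|\nabla^i\varphi_u\|\le c_iR^{-1/2}\qquad(i\ge1),
\]
with $c_i$ independent of $u$. Choose an integer $R_0\ge4$ with $(c_1\vee c_2)R_0^{-1/2}\le\kappa$, and put
\[
\cU=\{(R,n,\sigma,A):R\ge R_0,\ n\ge8,\ (\sigma,A)\in\cU_n\}.
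\]
The family $(\varphi_u)_{u\in\cU}$ is $\kappa$-admissible. Let $M$ be $\B\times\ell^2(\cU)$ with the metric \eqref{eq:metric}. It is diffeomorphic to $\ell^2$, and it is complete by Lemma~\ref{lem:dist}.

For $k\ge R_0\vee8$, let $\cU^{(k)}$ be the finite set of indices in $\cU$ with $R\le k$ and $n\le k$. Define
\[
M_k=(\R\times\R^k)\times\R^{\cU^{(k)}}\subset M .
\]
These submanifolds increase with $k$ and have dense union.

\begin{lem}\label{lem:M}
After $g$ is multiplied by $1-4\kappa$, the manifold $M$ has sectional curvature in $[-1-\varepsilon,-1]$ and is a roughly starlike $\mathrm{CAT}(-1)$ space. Each $M_k$ is a totally geodesic, isometrically embedded Hadamard manifold.
\end{lem}

\begin{proof}
The submanifold $\B\times\R^{\cU^{(k)}}$ is the fixed set of the isometry that changes the signs of all $z_u$ with $u\notin\cU^{(k)}$. For $u\in\cU^{(k)}$, the centers that define $\varphi_u$ lie in $\R\times\R^k$. So changing the signs of all $x_i$ with $i>k$ is an isometry of this submanifold, and its fixed set is $M_k$. Hence $M_k$ is totally geodesic in $M$.

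By Lemmas~\ref{lem:dist} and~\ref{lem:curv}, the rescaled $M_k$ is a Hadamard manifold with curvature in $[-1-\varepsilon,-1]$. The planes tangent to the various $M_k$ are dense among all tangent planes of $M$. By continuity, $M$ has the same curvature bounds.

Every piecewise smooth curve with endpoints in $M_k$ can be approximated, together with its length, by a polygon in some $M_{k'}$ with the same endpoints. Since $M_k$ is convex in the Hadamard manifold $M_{k'}$, the inclusion $M_k\subset M$ is isometric.

Thus $M$ is the completion of an increasing union of $\mathrm{CAT}(-1)$ spaces, and so it is $\mathrm{CAT}(-1)$; see \cite[Chapter II.3]{BH}. Finally, every point of the dense set $\bigcup_kM_k$ lies on a geodesic ray from $(o,0)$. Hence $M$ is roughly starlike.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
By Lemma~\ref{lem:M}, it remains to rule out coarse embeddings of the $M_k$ with common moduli. Rescaling does not affect this question, so we work with the metric \eqref{eq:metric}.

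Suppose that $E$ has nontrivial type and that the maps $\Psi_k\colon M_k\to E$ are coarse embeddings with moduli $\omega_\pm$. Multiplying them by a constant, we may assume $\omega_+(1)\le1$. Since $M_k$ is geodesic,
\begin{equation}\label{eq:upper}
\|\Psi_k(w)-\Psi_k(w')\|\le\lceil d(w,w')\rceil\qquad\text{for }w,w'\in M_k .
\end{equation}
Let $q$ and $C_1$ be as in \eqref{eq:rad}. Fix an integer $R\ge R_0$ so large that
\begin{equation}\label{eq:R}
\lceil(2R+3)^q\rceil\le e^{\sqrt R}\qquad\text{and}\qquad\omega_-(\sqrt R/6)>2C_1+19 .
\end{equation}
Put
\[
\gamma=\tfrac14e^{-2R},\qquad D=2R+3,\qquad m=\lceil D^q\rceil .
\]
Then fix $n\ge8\vee n_0(E,\gamma,D,m)$ and $k\ge n\vee R$.

For $z\in Z_n$, let $\tilde z\in\R^{\cU^{(k)}}$ be the vector whose coordinate with index $(R,n,\sigma,A)$ is $e^{-\sqrt R/2}z_{(\sigma,A)}$, for each $(\sigma,A)\in\cU_n$, and whose other coordinates vanish. Define $F\colon Q_n\to L^2(Z_n;E)$ by
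\[
F(x)(z)=\Psi_k(p_{R,n}(x),\tilde z).
\]
We check the hypotheses of Proposition~\ref{prop:key}. Property \eqref{h1} follows from \eqref{eq:d1}, \eqref{eq:cube} and \eqref{eq:upper}.

For \eqref{h2}, flip at most $m$ coordinates $(\sigma,A)$ with $j\notin A$. By \eqref{eq:d2}, \eqref{eq:values} and \eqref{eq:R}, this moves the point $(p_{R,n}(\sigma y_j),\tilde z)$ a distance at most
\[
\sqrt m\,e^{-\sqrt R/2}\le1 .
\]
So \eqref{h2} also follows from \eqref{eq:upper}.

Proposition~\ref{prop:key} now provides $(\sigma,A)\in\cU_n$ and $j\in A$ with
\[
\|\tau_{\sigma,A}F(\sigma y_j)-F(\sigma y_j)\|\le2C_1+19 .
\]
On the other hand, since $j\in A$, we can apply \eqref{eq:d3} and \eqref{eq:values}. For every $z$, flipping the coordinate $(\sigma,A)$ moves the point $(p_{R,n}(\sigma y_j),\tilde z)$ a distance at least
\[
\tfrac13\log\big(e^{\sqrt R}e^{-\sqrt R/2}\big)=\sqrt R/6 .
\]
Hence the same norm is at least $\omega_-(\sqrt R/6)$. This contradicts \eqref{eq:R}.
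\end{proof}

\section{Uniformization in Hilbert space}\label{sec:char}

We shall use four classical facts.
\begin{enumerate}
\item[(a)] (Schoenberg \cite{Sc}.) For each $\lambda>0$, a Hilbert space admits a map $G$ into the unit sphere of another Hilbert space with
\[
|G(v)-G(w)|^2=2-2e^{-\lambda^2|v-w|^2}.
\]
\item[(b)] (Minty \cite{Mi}.) A $\frac12$-H\"older map from a subset of a metric space into a Hilbert space extends to the whole metric space with the same constant.
\item[(c)] (Frink; see \cite{Sch}.) Let $\varrho_0\ge0$ be a symmetric function that vanishes exactly on the diagonal and satisfies $\varrho_0(x,z)\le2(\varrho_0(x,y)\vee\varrho_0(y,z))$. Then there is a metric $\varrho$ with $\varrho\le\varrho_0\le4\varrho$.
\item[(d)] (Faraut--Harzallah \cite{FH}.) The square root of the metric of $\Hy(\cH)$ embeds isometrically into a Hilbert space.
\end{enumerate}
The finite-dimensional case of (d) implies the general one, because isometric embeddability into Hilbert space is determined by finite subsets.

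\subsection{From coarse embeddings to rough similarities}

\begin{prop}\label{prop:embed}
Let $X$ be a $\delta$-Gromov hyperbolic length space that embeds coarsely into a Hilbert space. Then there is a map $\Phi\colon X\to\Hy(\cH)$ such that
\[
|d(\Phi x,\Phi y)-\alpha\,d(x,y)|\le C\qquad\text{for all }x,y\in X.
\]
Here $\alpha>0$ depends only on $\delta$, and $C$ depends only on $\delta$ and the moduli of the embedding.
\end{prop}

\begin{proof}
Fix $o\in X$, and write $|x|=d(o,x)$ and $(x|y)=(x|y)_o$. Choose $a=a(\delta)>0$ with $e^{a\delta}\le2$. By (c), there is a metric $\varrho$ on the set $X$ such that
\begin{equation}\label{eq:visual}
\varrho(x,y)\le e^{-a(x|y)}\le4\varrho(x,y)\qquad\text{for }x\ne y .
\end{equation}
For integers $i\ge0$ put $r_i=e^{-ai}$ and $X_i=\{x:|x|\ge i\}$.

Since $X$ is a length space, for each $x\in X_i$ we can choose a point $x^i$ with $|x^i|=i$ and $d(x^i,x)\le|x|-i+1$. Then $(x|x^i)\ge i-\frac12$. For $x,y\in X_i$, hyperbolicity gives
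\[
\big(i-\tfrac12\big)\wedge(x|y)-2\delta\le(x^i|y^i)\le(x|y)+2\delta+\tfrac12 .
\]
Since $d(x^i,y^i)=2i-2(x^i|y^i)$, we obtain
\begin{equation}\label{eq:level}
\big|d(x^i,y^i)-2(i-(x|y))_+\big|\le1+4\delta .
\end{equation}
By \eqref{eq:visual} and \eqref{eq:level}, there is $L=L(\delta)\ge1$ such that
\begin{equation}\label{eq:L}
1+d(x^i,y^i)\le L\big(1\vee(\varrho(x,y)/r_i)\big)^{1/2}\qquad\text{for }x,y\in X_i .
\end{equation}

\textbf{Step 1.} Construct one map at each scale.
\smallskip

As $X$ is a length space, a constant multiple of the given coarse embedding has upper modulus $1+t$. Compose it with the map in (a), for small $\lambda$. We obtain a map $\psi$ from $X$ to a unit sphere, and a number $D_1$, such that
\[
|\psi(x)-\psi(y)|\le\frac{1+d(x,y)}{8L}\quad\text{for all }x,y,
\]
and
\[
|\psi(x)-\psi(y)|\ge1\quad\text{whenever }d(x,y)\ge D_1 .
\]
Let $Y_i$ be a maximal subset of $X_i$ whose points have mutual $\varrho$-distances at least $r_i$. By \eqref{eq:L}, the map $\psi_i(x)=\psi(x^i)$ satisfies
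\begin{equation}\label{eq:holder}
|\psi_i(x)-\psi_i(y)|\le\tfrac18\big(\varrho(x,y)/r_i\big)^{1/2}
\end{equation}
on $Y_i$. Extend $\psi_i$ to $X$ by (b), and compose with the nearest point projection onto the closed unit ball. Then $|\psi_i|\le1$, and \eqref{eq:holder} holds on all of $X$. If $X_i$ is empty, put $\psi_i=0$.

For $x\in X_i$, choose $y\in Y_i$ with $\varrho(x,y)<r_i$. By \eqref{eq:holder} and \eqref{eq:L},
\[
|\psi_i(x)-\psi(x^i)|\le|\psi_i(x)-\psi_i(y)|+|\psi(y^i)-\psi(x^i)|\le\tfrac14 .
\]
Put $D_2=D_1+1+4\delta$. Together with \eqref{eq:level}, this gives
\begin{equation}\label{eq:sep}
|\psi_i(x)-\psi_i(y)|\ge\tfrac12\qquad\text{if }x,y\in X_i\text{ and }i\ge(x|y)+D_2 .
\end{equation}

\textbf{Step 2.} Sum over the scales.
\smallskip

Put $\alpha=a/4$ and define
\[
V(x)=\big(r_i^{1/4}\psi_i(x)\big)_{i\ge0},\qquad s(x)=e^{-\alpha|x|},\qquad\Phi(x)=(V(x),s(x)).
\]
Here $V$ takes values in the Hilbert direct sum $\cH$ of the targets of the $\psi_i$. Let $x\ne y$. Summing two geometric series, we get from \eqref{eq:holder} and \eqref{eq:visual} that
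\[
|V(x)-V(y)|^2\le\sum_{i\ge0}r_i^{1/2}\Big(4\wedge\frac{\varrho(x,y)}{r_i}\Big)\le C(\delta)\,e^{-2\alpha(x|y)} .
\]
Also $s(x)\vee s(y)\le e^{-\alpha(x|y)}$.

For the lower bound take $i=\lceil(x|y)+D_2\rceil$. If $x,y\in X_i$, then $|V(x)-V(y)|\ge\frac12e^{-\alpha i}$ by \eqref{eq:sep}. Otherwise $s(x)\vee s(y)\ge e^{-\alpha i}$. In both cases
\[
|V(x)-V(y)|+s(x)\vee s(y)
\]
is comparable to $e^{-\alpha(x|y)}$. Now \eqref{eq:hypdist} gives
\[
d(\Phi x,\Phi y)=\alpha|x|+\alpha|y|-2\alpha(x|y)+O(1)=\alpha\,d(x,y)+O(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}
\begin{proof}
\eqref{c1}$\Rightarrow$\eqref{c2}. Let $\Phi$ be as in Proposition~\ref{prop:embed}, and let $\mathcal C$ be the closed convex hull of $\Phi(X)$. We show that $\mathcal C$ lies in a bounded neighborhood of $\Phi(X)$.

It suffices to consider a point $p$ in the convex hull of finitely many points $p_i\in\Phi(X)\setminus\{p\}$. In the Klein model centered at $p$, some convex combination of the $p_i$ vanishes. So two of them subtend an angle at least $\pi/2$ at $p$. Hence $p$ lies within an absolute distance of the geodesic between these two points.

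By the stability of quasigeodesics \cite[Theorem III.H.1.7]{BH}, this geodesic stays at bounded distance from the image under $\Phi$ of an almost shortest curve in $X$. Thus $\Phi\colon X\to\mathcal C$ is a rough similarity.
\smallskip

\eqref{c2}$\Rightarrow$\eqref{c3}. Take $\Omega$ to be the half-space $\cH\times(0,\infty)$.
\smallskip

\eqref{c3}$\Rightarrow$\eqref{c1}. Let $f\colon\Omega\to\cH$ be $\eta$-quasisymmetric. It extends to an $\eta$-quasisymmetric embedding of the completion, whose inverse is $\eta'$-quasisymmetric for some $\eta'$; see \cite[Chapter 10]{Hei}. Put $t(x)=\dist(f(x),f(\partial\Omega))>0$ and
\[
J=\frac{d(x,y)}{d_\Omega(x)\wedge d_\Omega(y)},\qquad J'=\frac{|f(x)-f(y)|}{t(x)\wedge t(y)} .
\]
Apply quasisymmetry to triples that consist of $x$, $y$ and a boundary point, and take the supremum over the boundary point. This gives $J'\le\eta(J)$ and $J\le\eta'(J')$. Moreover,
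\[
|t(x)-t(y)|\le|f(x)-f(y)| .
\]
Use \eqref{eq:jk} in $\Omega$ and in the half-space. It follows that $x\mapsto(f(x),t(x))$ is a coarse embedding of $(\Omega,k)$ into $\Hy(\cH)$. Now apply (d).
\smallskip

Since \eqref{c4} clearly implies \eqref{c3}, it remains to prove \eqref{c2}$\Rightarrow$\eqref{c4} under the additional hypotheses.

Let $X$ be roughly similar to the closed convex set $\mathcal C\subset\Hy(\cH)$. Then $\mathcal C$ is roughly starlike and has at least two ideal points. After applying an isometry, we may assume that its set of ideal points is $\Sigma\cup\{\infty\}$, where $\Sigma\subset\cH$ is closed and nonempty. The set
\[
\mathcal V=\Sigma\times(0,\infty)
\]
is the union of the geodesics from $\infty$ to $\Sigma$, so it lies in $\mathcal C$.

Fix $p_0\in\mathcal V$. By rough starlikeness, every point of $\mathcal C$ lies within a bounded distance of a ray from $p_0$ to a point $\xi\in\Sigma\cup\{\infty\}$. This ray lies in $\mathcal V$ if $\xi=\infty$. Otherwise it lies in a bounded neighborhood of $\mathcal V$, because the triangle with vertices $p_0,\xi,\infty$ is thin. Hence $X$ is roughly similar to $\mathcal V$.

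Now define
\[
\Omega=(\cH\oplus\R^2)\setminus(\Sigma\times\{0\}).
\]
We check that $\Omega$ is uniform. Let two points of $\Omega$ be at distance $r$. Move each of them a distance $r$ radially outward in the $\R^2$ factor, in any direction if that component vanishes. On these two segments, $d_\Omega$ is at least the distance travelled. The new points are at distance at most $3r$ from each other, and their $\R^2$ components have length at least $r$. Since the exterior of a disk is quasiconvex, they can be joined by a curve of length $O(r)$ on which the $\R^2$ component still has length at least $r$. The three pieces together form a uniform curve.

The map $\iota(v,s)=(v,(s,0))$ sends $\mathcal V$ into $\Omega$. It preserves norm distances, and $d_\Omega(\iota(v,s))=s$. By \eqref{eq:jk}, it is bi-Lipschitz from the hyperbolic metric to $k$.

Finally, let $w\in\Omega$, put $s=d_\Omega(w)$, and choose $v\in\Sigma$ with $|w-(v,0)|\le2s$. Then $j(w,\iota(v,s))\le\log4$. By \eqref{eq:jk}, $\iota$ is a rough quasiisometry from $\mathcal V$ to $(\Omega,k)$.
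\end{proof}

\subsection{Proof of Corollary~\ref{cor:unif}}
\begin{proof}
The first assertion is part of Lemma~\ref{lem:M}. By Theorem~\ref{thm:main}, $M$ fails condition \eqref{c1} of Theorem~\ref{thm:char}. So it also fails condition \eqref{c3}, which proves the second assertion.

This assertion applies to the uniformizations of $M$ by Theorem~\ref{thm:GGH}, and it clearly applies to uniform domains in Hilbert spaces. For $1\le p\le2$, the metric $\|x-y\|_p^{p/2}$ on $L^p$ embeds isometrically into a Hilbert space \cite{Sc}. Hence $L^p$ embeds quasisymmetrically into a Hilbert space, and the assertion applies to its uniform domains as well.
\end{proof}

\end{document}
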